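\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[round]{natbib}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\RR}{\mathbb R}
\newcommand{\E}{\operatorname{E}}
\newcommand{\Prob}{\operatorname{P}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\GZ}{\bm{\Gamma}_Z}
\newcommand{\GZhat}{\widehat{\bm{\Gamma}}_Z}
\newcommand{\GZpl}{\widehat{\bm{\Gamma}}{}^{\mathrm{pl}}_Z}
\newcommand{\bZ}{\bm{Z}}
\newcommand{\bX}{\bm{X}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]

\title{Latent Gaussian count time series with unknown marginals
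and arbitrary memory:\\ Sharp concentration for autocovariance estimates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We estimate the autocovariances of a high-dimensional stationary Gaussian
series from counts obtained by transforming its components. The error is
measured in the sparse spectral norm. For an estimator without tuning
parameters, we prove a concentration inequality that needs no parametric
model or moments for the counts, and no mixing or spectral condition on the
latent series. Its leading term involves the square roots of the sparsity,
of the largest sparse eigenvalue and of a sum of squared temporal
correlations. It therefore applies under long memory as well. The bound gives
the minimax rate jointly in the sample size, dimension, sparsity and the
strengths of cross-sectional and temporal dependence. The same rate is
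obtained for the plug-in estimator of D\"uker, Lund and Pipiras with bounded
counts. We also show that under long memory binary data can rule out
consistent estimation in dimensions where the latent series would allow it.
\end{abstract}

\section{Introduction}

\textit{The model:} Let $\{Z_t\}$ be a centered stationary Gaussian series in
$\RR^d$ with unit variances and autocovariances
$\Gamma_Z(h)=\E[Z_{t+h}Z_t']$. Given distribution functions $F_1,\dots,F_d$
on $\{0,1,2,\dots\}$, one observes
\begin{equation}\label{eq:model}
X_{i,t}=F_i^{-1}(\Phi(Z_{i,t})),\qquad i=1,\dots,d,\quad t=1,\dots,T,
\end{equation}
where $\Phi$ is the standard normal distribution function. The target is the
matrix $\GZ=(\Gamma_Z(k-l))_{k,l=1,\dots,L}$ of size $q=dL$. For an integer
$1\le s\le q$, errors are measured by
\[
\|A\|_s=\sup\{|v'Av|:\ \|v\|\le1,\ \|v\|_0\le 2s\}.
\]
This norm controls restricted eigenvalues and sparse principal components,
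and for symmetric $A$ it is the spectral norm when $2s\ge q$. We put
$N=T-L+1$ and $\Lambda=\|\GZ\|_s\in[1,2s]$.

\textit{Literature review:} The univariate model was developed by
\citet{Jia}. The closest work to ours is \citet{DLP}, whose results we cite
by the numbering of their arXiv version. They assume parametric marginals
with more than two moments. Their Proposition 3.1 transfers concentration
from the autocovariances of the counts to an estimator of $\GZ$, at the cost
of a factor of order $\Lambda^3$. They verify the required concentration for
bounded counts driven by a vector autoregression (VAR). In that case their
Corollary 3.1 gives an error of order $\Lambda^3s^{3/2}\sqrt{\log q/N}$, and
the discussion after it states the order $\Lambda^3 s\sqrt{\log q/N}$.
Unbounded counts are left as an open question. \citet{Kim} build on these
bounds for latent factor models, with memory measured by a spectral gap.
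\citet{Mathur} obtain entrywise rates in a related Poisson log-normal model,
from many independent short series.

For independent binary data, entrywise bounds are due to \citet{Fan}. For
independent continuous data, \citet{MZ} show that rank estimators have sparse
spectral error with leading term $\Lambda\sqrt{s\log(eq/s)/N}$. Concentration
for discontinuous functions of a Gaussian vector is obtained under a bound on
the condition number by \citet{BK} and \citet{ZV}. When the series is itself
observed, \citet{BM} treat bounded spectral densities, \citet{SN} and
\citet{Zhai} treat long memory, and \citet{KL} give the sharp spectral norm
error for independent Gaussian samples.

\textit{Our contributions:} We construct an estimator with
\begin{equation}\label{eq:intro}
\E\|\GZhat-\GZ\|_s\le C\left(\sqrt{\frac{\Lambda\tau_2w}{N}}
+\frac{\tau_1w}{N}\right),\qquad w=s\log(eJq/s),
\end{equation}
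and give the corresponding tail bound. Here $\tau_k\le\sum_{|h|<N}r(h)^k$,
where $r(h)$ is a maximal correlation at lag $h$, and $J$ is the number of
integers in the central range of a marginal. We assume only that the
off-diagonal entries of $\GZ$ stay away from $\pm1$ and that the marginals
are not degenerate. For a latent VAR, \eqref{eq:intro} replaces $\Lambda^3$
by $\Lambda^{1/2}$, and $s^{3/2}$ or $s$ by $s^{1/2}$. It covers Poisson,
negative binomial and heavy-tailed counts, which need not be specified. It
also covers series with nonsummable correlations, for which the leading term
is still of order $N^{-1/2}$ if $\sum_h r(h)^2<\infty$.

For $L=1$, we show that \eqref{eq:intro} yields the minimax rate over classes
defined by $\Lambda$ and $\tau_1$, for every sample size. One might hope that
the first term of \eqref{eq:intro} is a valid bound on its own. We prove that
this fails for every estimator, and locate the dimension at which consistency
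breaks down under long memory up to a factor $\log N$ in $\log d$.

\textit{Organization:} Section \ref{se:prelim} introduces the estimators,
assumptions and dependence measures. Upper bounds are in Section
\ref{se:main}, lower bounds in Section \ref{se:opt}, and open questions in
Section \ref{se:concl}. Appendices \ref{se:A}--\ref{se:C} contain the proofs.

\textit{Notation:} We write $\|\cdot\|$ for the Euclidean and spectral norms,
$\|\cdot\|_F$ for the Frobenius norm, and $A\preccurlyeq B$ if $B-A$ is
positive semidefinite. For a random variable $\xi$, $\|\xi\|_{L^p}$ is the
$L^p$ norm and $\|\xi\|_{\psi_1}=\inf\{y>0:\E e^{|\xi|/y}\le2\}$. A bar
denotes an average over $t=1,\dots,N$, unless stated otherwise. The standard
normal density is $\varphi$, and $\varphi_u$ is the standard bivariate normal
density with correlation $u$. Positive constants $c,C$ may change from line
to line. They depend at most on $c_Z$ and $\kappa$ of Section
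\ref{se:assumptions}, unless stated otherwise.

\section{Preliminaries}\label{se:prelim}

Stack the lags as $\bZ_t=(Z_t',\dots,Z_{t+L-1}')'$, $t=1,\dots,N$, and define
$\bX_t$ in the same way. Then $\bZ_t\sim\mathcal N(0,\GZ)$. From now on
$i,j\in\{1,\dots,q\}$ index the stacked coordinates, $F_i$ is the marginal of
$\bX_{i,t}$, and $\rho_{ij}$ are the entries of $\GZ$.

\subsection{Link functions}

Consider families $F_i(\cdot\,;\theta)$ on $\{0,\dots,b_i\}$ parametrized by
their means, and set $Q_{i,n}(\theta)=\Phi^{-1}(F_i(n;\theta))$. A count from
such a family equals $\sum_{n<b_i}\bm 1\{\bZ_{i,t}>Q_{i,n}(\theta)\}$. Two
counts with means $\theta,\tilde\theta$ and latent correlation $u$ have
covariance
\begin{equation}\label{eq:link}
\ell_{ij}(u;\theta,\tilde\theta)=\sum_{n<b_i}\sum_{\tilde n<b_j}\int_0^u
\varphi_y\big(Q_{i,n}(\theta),Q_{j,\tilde n}(\tilde\theta)\big)\,dy;
\end{equation}
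see Proposition 2.1 in \citet{DLP}. This link function is strictly increasing
in $u$.

\subsection{Estimators}

Take two observed sequences with sample means $\widehat\theta_i$,
$\widehat\theta_j$ and sample covariance $\widehat c_{ij}$, computed with
divisor $N$. Their \emph{inverted-link estimate} is the solution
$u\in[-1,1]$ of
$\ell_{ij}(u;\widehat\theta_i,\widehat\theta_j)=\widehat c_{ij}$. If this
does not define a unique $u$, any value in $[-1,1]$ may be used.

Our estimator first makes each coordinate binary. Let $\widehat F_i$ be the
empirical distribution function of $\bX_{i,1},\dots,\bX_{i,N}$, and let
$\widehat n_i\ge0$ be the smallest integer minimizing
$|\widehat F_i(n)-1/2|$. The matrix $\GZhat$ has unit diagonal. Its entry
$(i,j)$, $i\ne j$, is the inverted-link estimate, with the Bernoulli link,
for the sequences $\bm1\{\bX_{i,t}>\widehat n_i\}$ and
$\bm1\{\bX_{j,t}>\widehat n_j\}$. This is the classical tetrachoric
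correlation, computed at cuts chosen from the data.

When the marginal families are known, let $\GZpl$ have unit diagonal and the
inverted-link estimates for the original counts off the diagonal. This is the
plug-in estimator of \citet{DLP}, with the counts centered at their sample
means and the diagonal set to its known value.

\subsection{Assumptions}\label{se:assumptions}

\begin{assumption}\label{as:corr}
There is $c_Z<1$ such that $|\rho_{ij}|\le c_Z$ for all $i\neq j$.
\end{assumption}

\begin{assumption}\label{as:marg}
There is $\kappa>0$ such that, for every $i$, some integer $n_i^*$ satisfies
$\kappa\le F_i(n_i^*)\le1-\kappa$.
\end{assumption}

Assumption \ref{as:corr} is the first assumption of \citet{DLP}, restricted
to the lags being estimated. Under Assumption \ref{as:marg}, define
\[
\mathcal N_i=\{n\in\mathbb Z:\kappa/2\le F_i(n)\le1-\kappa/2\},\qquad
J=\max_i|\mathcal N_i|.
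\]
The number $J$ is always finite, and $J\le2\max_i\E[\bX_{i,t}]/\kappa$ by
Markov's inequality. The estimator does not use $c_Z$, $\kappa$ or $J$. The
next assumption is needed only for $\GZpl$.

\begin{assumption}\label{as:reg}
Each $F_i=F_i(\cdot\,;\theta_i)$ is \emph{$\kappa$-regular}. That is,
$1\le b_i\le1/\kappa$ and, for $0\le n<b_i$, the map
$\theta\mapsto F_i(n;\theta)$ is $C^2$ on $|\theta-\theta_i|\le\kappa/2$,
takes values in $[\kappa/2,1-\kappa/2]$ there, and has first and second
derivatives bounded by $1/\kappa$.
\end{assumption}

This is a uniformly smooth version of the setting in Section 4 of
\citet{DLP}. Bernoulli and binomial marginals are examples.

\subsection{Measures of temporal dependence}

Let $S$ be a set of at most $2s$ coordinates. Choose a matrix $A$ such that
the entries of $W_t=A\bZ_{S,t}$ form an orthonormal basis of the linear span
of $\bZ_{i,t}$, $i\in S$. Let $R$ be the covariance matrix of
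$(W_1',\dots,W_N')'$, with blocks $R_{tt'}$. Define
\begin{equation}\label{eq:tau}
\tau_1=\max_S\|R\|,\qquad \tau_2=\max_S\max_t\|(R^2)_{tt}\|,\qquad
r(h)=\max_S\|\E[W_{t+h}W_t']\|.
\end{equation}
These do not depend on the choice of basis. Thus $r(h)$ is the largest
canonical correlation between $\bZ_{S,t}$ and $\bZ_{S,t+h}$. Also, $\tau_1$
is the smallest constant such that
\begin{equation}\label{eq:tauvar}
\Var\Big(\sum_{t=1}^Nv_t'\bZ_t\Big)\le\tau_1\sum_{t=1}^N\Var(v_t'\bZ_t)
\end{equation}
for all $v_t$ with a common support of size at most $2s$. Since
$R^2\preccurlyeq\|R\|R$ and $(R^2)_{tt}=\sum_{t'}R_{tt'}R_{tt'}'$,
\begin{equation}\label{eq:taubounds}
1\le\tau_2\le\tau_1\le N,\qquad \tau_k\le\sum_{|h|<N}r(h)^k,\quad k=1,2.
\end{equation}
The quantities in \eqref{eq:tau} are finite for every stationary Gaussian
series, including those with singular $\GZ$.

\section{Concentration inequalities for the latent autocovariances}
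\label{se:main}

\begin{theorem}\label{th:main}
Let Assumptions \ref{as:corr} and \ref{as:marg} hold and put
$w=s\log(eJq/s)$. For every $x\ge1$, with probability at least $1-2e^{-x}$,
\begin{equation}\label{eq:main}
\|\GZhat-\GZ\|_s\le C\left(\sqrt{\frac{\Lambda\tau_2(w+\Lambda x)}{N}}
+\frac{\tau_1(w+sx)}{N}\right).
\end{equation}
In particular, \eqref{eq:intro} holds. The constant depends only on $c_Z$ and
$\kappa$.
\end{theorem}

\begin{theorem}\label{th:plug}
Under Assumptions \ref{as:corr} and \ref{as:reg}, the conclusions of Theorem
\ref{th:main} hold for $\GZpl$, with $J$ replaced by $1$ and $\tau_2$
replaced by $\tau_1$.
\end{theorem}

The appearance of $\tau_2$ in \eqref{eq:main} comes from estimating the
thresholds. Shifting the mean of a latent coordinate only moves its
threshold, so the linear part of $\GZhat-\GZ$ is uncorrelated with $\bZ_t$.
In other words, it has Hermite rank at least two. A cancellation of this kind
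is known in fixed dimension for robust scale and autocovariance estimators
\citep{LL}. We exploit it through the following inequality, a nonasymptotic
counterpart of the variance bounds of \citet{BrM} and \citet{Arcones}.

\begin{proposition}\label{pr:bern}
Let $W_1,\dots,W_N$ be jointly Gaussian, each standard normal in $\RR^k$,
with joint covariance $R$. Suppose that $\|R\|\le\tau_1$ and
$\max_t\|(R^2)_{tt}\|\le\tau_2\le\tau_1$. Let $f$ be bounded and measurable
with $\E f(W_1)=0$. Then, for all $p\ge2$,
\begin{equation}\label{eq:bern}
\Big\|\sum_{t=1}^Nf(W_t)\Big\|_{L^p}\le
C\|f(W_1)\|_{\psi_1}\big(\sqrt{pN\tau_*}+p\tau_1\big)
\end{equation}
with $\tau_*=\tau_1$. If also $\E[f(W_1)W_1]=0$, then \eqref{eq:bern} holds
with $\tau_*=\tau_2$. The constant $C$ is absolute.
\end{proposition}

It matters that \eqref{eq:bern} involves neither $k$ nor $\sup|f|$, since
both may grow with $s$ in our application.

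\begin{example}[Short memory]\label{ex:short}
Suppose that $\{Z_t\}$ has a spectral density with
$\mathfrak mI\preccurlyeq2\pi f_Z\preccurlyeq\mathfrak MI$, as does a causal
VAR with nonsingular innovation covariance. Then $\Lambda\le\mathfrak M$, and
\eqref{eq:tauvar} gives $\tau_1\le L\mathfrak M/\mathfrak m$. If these
quantities are bounded, the error is $O(\sqrt{w/N})$ as soon as $N\ge w$.
\end{example}

\begin{example}[Strong factors]
Let $Z_t=B\xi_t+e_t$ with independent stationary Gaussian series $\{\xi_t\}$
and $\{e_t\}$. If both, after stacking, satisfy \eqref{eq:tauvar} for all
vectors with constant $\tau$, then $\tau_1\le\tau$ whatever the loadings $B$.
Here $\Lambda$ may be of order $s$. For bounded $\tau$ and $J$ and
$N\ge\log(eq)$, the error is then $O(s\sqrt{\log(eq/s)/N})$. The bounds of
\citet{DLP} are at least of order $s^4\sqrt{\log q/N}$ in this case.
\end{example}

\begin{example}[Long memory]
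Let $r(h)\le|h|^{-\alpha}$ for $h\ne0$, with $0<\alpha<1$. By
\eqref{eq:taubounds} and $\Lambda\le2w$, for $\alpha\ne1/2$,
\begin{equation}\label{eq:long}
\E\|\GZhat-\GZ\|_s\le C_\alpha\big(\sqrt{\Lambda w/N}+wN^{-\alpha}\big),
\end{equation}
where $C_\alpha$ also depends on $\alpha$. For $\alpha=1/2$, the first term
is multiplied by $\sqrt{\log(2N)}$. In fixed dimension and for
$\alpha\neq1/2$, the rate is $N^{-\min\{\alpha,1/2\}}$. A bound in terms of
$\tau_1$ alone would give only $N^{-\alpha/2}$.
\end{example}

\section{Optimality}\label{se:opt}

Throughout this section $L=1$, $1\le s\le d/2$ and $w_0=s\log(ed/s)$. All
latent models satisfy Assumption \ref{as:corr} with $c_Z=1/2$. The minimax
risk of a class of models is the infimum over estimators
$\widetilde{\bm\Gamma}$ of the supremum of
$\E\|\widetilde{\bm\Gamma}-\GZ\|_s$ over the class.

\subsection{The minimax rate}

\begin{theorem}\label{th:minimax}
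Let $2\le\Lambda_0\le2s$, $\tau\ge1$ and $N\ge1$. Consider the models with
$\Lambda\le\Lambda_0$ and $\tau_1\le\tau$ whose marginals satisfy Assumption
\ref{as:marg} with given $\kappa$ and $J$. Their minimax risk is of order
\[
\min\Big\{\Lambda_0,\ \sqrt{\Lambda_0\tau w_0/N}\Big\}.
\]
The constant in the upper bound depends only on $\kappa$ and $J$. The lower
bound has an absolute constant and holds even if $Z_1,\dots,Z_N$ are
observed.
\end{theorem}

Over these classes, counts with unknown marginals are therefore as
informative as the latent series, up to a constant. Since $\tau_2\le\tau_1$,
the theorem also shows that the term $\sqrt{\Lambda\tau_2w/N}$ cannot be
improved.

\subsection{Long memory}

For $0<\alpha<1$, let $\mathcal L(\alpha)$ be the class of latent models with
$\Lambda\le2$ and $r(h)\le|h|^{-\alpha}$ for all $h\neq0$.

\begin{theorem}\label{th:long}
There are absolute constants $c,C>0$ such that the following hold.
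\begin{enumerate}
\item[(a)] The minimax risk of $\mathcal L(\alpha)$ is at least
$c\min\{1,(w_0/N)^{\min\{\alpha,1/2\}}\}$, even if $Z_1,\dots,Z_N$ are
observed.
\item[(b)] Let $s=1$, $N\ge2$ and $X_{i,t}=\bm1\{Z_{i,t}>0\}$. If
$\log d\ge CN^\alpha\log(2N)$, then $\mathcal L(\alpha)$ has a subclass whose
minimax risk is at least $1/10$. On this subclass $\tau_2\le2$ if
$\alpha\ge1/2$. If $Z_1,\dots,Z_N$ were observed instead, its minimax risk
would be at most $C\sqrt{\log d/N}$.
\end{enumerate}
\end{theorem}

\subsection{Discussion}

\textit{The second term:} Take $\alpha=1/2$ and $\log d$ equal to a large
multiple of $\sqrt N\log N$ in part (b). The first term of \eqref{eq:intro}
then tends to zero, but no estimator is consistent. The reason is that a slow
Gaussian component can hold some pair of coordinates above their thresholds
for the whole sample. For $s=1$ and binary data, uniform consistency over
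$\mathcal L(\alpha)$ holds if $\log d=o(N^\alpha)$, by \eqref{eq:long}, and
fails if $\log d\ge CN^\alpha\log(2N)$.

\textit{What remains open:} For bounded $J$, part (a) shows that
\eqref{eq:long} is the minimax rate of $\mathcal L(\alpha)$ if $\alpha>1/2$
and $w_0\le N^{2\alpha-1}$, or if $\alpha<1/2$ and $w_0$ is bounded. In the
other cases our upper and lower bounds do not match.

\begin{remark}
Assumption \ref{as:corr} cannot be dropped. Take $d=2$, independence over
time, and Bernoulli marginals with means $1/3$ and $2/3$. The outcome $(1,0)$
is impossible if $\rho_{12}=1$, and has probability at most $e^{-c/\delta}$
if $\rho_{12}=1-\delta$. Since the marginals are fixed, the laws of the two
samples are within $2Ne^{-c/\delta}$ in total variation. Hence no estimator
has a uniform rate faster than $1/\log N$.
\end{remark}

\section{Conclusions}\label{se:concl}

The latent autocovariances in \eqref{eq:model} can be estimated at the
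minimax rate determined by $\Lambda$ and $\tau_1$, without knowing the
marginals and without moment conditions. The same estimator remains valid
under long memory, where discretization can cause a real loss in high
dimension. We have not determined the minimax rate of $\mathcal L(\alpha)$
outside the ranges above, or the optimal dependence on a growing number of
lags $L$ when the block Toeplitz structure is used. We also do not treat the
plug-in estimator for unbounded counts.

\appendix

\section{Proofs of the upper bounds}\label{se:A}

\subsection{Roadmap and standard tools}

Lemma \ref{le:lin} writes the error as an average $\bar\Psi$ of random
matrices plus a quadratic remainder. Following \citet{MZ}, we split $\Psi$
into a rank-one part and a part that vanishes with $\rho_{ij}$, and bound the
remainder in Frobenius norm. Lemma \ref{le:sup} bounds $\bar\Psi$. A union
bound over sparse vectors would lose a factor $\sqrt\Lambda$. Instead we
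sample about $s/\Lambda$ coordinates of each vector, as in Maurey's empirical
method \citep{Pisier}, and change measure to a fixed sampling law. The change
of measure is a moment version of the PAC-Bayesian arguments of \citet{CG}
and \citet{Zhiv}. Proposition \ref{pr:bern} is proved in Appendix
\ref{se:B}.

We use the usual relations between moments, Orlicz norms and Laplace
transforms, and the following four facts.

\begin{enumerate}
\item[(F1)] \citep[Theorem 1(i)]{CDP} If $V_1,\dots,V_n$ are centered jointly
Gaussian vectors whose joint covariance is
$\preccurlyeq p\diag(\Cov V_1,\dots,\Cov V_n)$, then
$\E\prod_lf_l(V_l)\le\prod_l(\E f_l(V_l)^p)^{1/p}$ for all measurable
$f_l\ge0$.
\item[(F2)] Let $g$ be a standard Gaussian vector and let $H,H_0$ be bounded
and measurable, with $H(y+x)\le H_0(y)+\|x\|^2/2$ for all $x,y$. Then
$\log\E e^{H(g)}\le\E H_0(g)$. This is the dual form \citep{BG} of the
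transportation inequality of \citet{Tal}.
\item[(F3)] \citep{Nelson} The operator
$P_uf(z)=\E f(uz+\sqrt{1-u^2}\,g)$ satisfies
$\|P_{1/\sqrt3}f\|_{L^4}\le\|f\|_{L^2}$ under the standard Gaussian measure.
As $P_u$ multiplies the $n$th Hermite component by $u^n$, it follows that
$\|P_uf-\E f\|_{L^4}\le\sqrt3\,u\|f\|_{L^2}$ for $0\le u\le1/\sqrt3$.
\item[(F4)] For independent centered $\xi_l$ and $p\ge2$, symmetrization and
Khintchine's inequality give
$\|\sum_l\xi_l\|_{L^p}\le C\sqrt p\,(\sum_l\|\xi_l\|_{L^p}^2)^{1/2}$.
\end{enumerate}

\subsection{Linearization}

We treat both estimators together by means of a set $\mathcal I$ of
\emph{features}. For Theorem \ref{th:main}, the features are the pairs
$a=(i,n)$ with $n\in\mathcal N_i$, and $a$ has value
$\bm1\{\bX_{i,t}>n\}=\bm1\{\bZ_{i,t}>\Phi^{-1}(F_i(n))\}$. Its Bernoulli
marginal is $\kappa/2$-regular. In this case put $\tau_*=\tau_2$. For Theorem
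\ref{th:plug}, the features are $a=i$ with value $\bX_{i,t}$, and we put
$J=1$ and $\tau_*=\tau_1$. In both cases $|\mathcal I|\le Jq$.

Write $i(a)$ for the coordinate of $a$, $\theta_a$ for its mean, $Y_a$ for
its centered value, and $\rho_{ab}=\rho_{i(a)i(b)}$. The time index is
suppressed. Let $\mathcal V$ be the set of $v\in\RR^{\mathcal I}$ with
$\|v\|\le1$ that are supported on at most $2s$ features with distinct
coordinates. For $i(a)\ne i(b)$, let $\widehat\rho_{ab}$ be the inverted-link
estimate for the features $a,b$, and define
\[
\Psi_{ab}=\frac{Y_aY_b-\ell-Y_a\,\partial_\theta\ell
-Y_b\,\partial_{\tilde\theta}\ell}{\partial_u\ell},\qquad
\Delta_{ab}=\overline{Y_aY_b}-\ell.
\]
Here the link $\ell$ of the pair and its derivatives are evaluated at
$(\rho_{ab};\theta_a,\theta_b)$. Set $\Psi_{ab}=0$ if $i(a)=i(b)$. The matrix
$\Psi$ is symmetric and centered.

\begin{lemma}\label{le:lin}
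We have $|\Psi_{ab}|\le C$, and the following hold.
\begin{enumerate}
\item[(i)] For $i(a)\neq i(b)$,
$|\widehat\rho_{ab}-\rho_{ab}-\bar\Psi_{ab}|\le
C(\bar Y_a^2+\bar Y_b^2+\Delta_{ab}^2)$.
\item[(ii)] For each $v\in\mathcal V$, with support $S$, there is a random
variable $\zeta$ such that
\[
\max_{a\in S}|(\Psi v)_a|\le\zeta,\qquad|v'\Psi v|\le\zeta^2,\qquad
\|\zeta\|_{L^p}\le C\sqrt{p\Lambda}\quad(p\ge2).
\]
\item[(iii)] In the setting of Theorem \ref{th:main},
$\E[\Psi_{ab}\bZ_t]=0$ for all $a,b$.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider the box $|u|\le(1+c_Z)/2$, $|\theta-\theta_a|\le\kappa/4$,
$|\tilde\theta-\theta_b|\le\kappa/4$. By \eqref{eq:link} and regularity,
$\ell$ and its derivatives up to order two are bounded by $C$ on this box,
and $\partial_u\ell\ge c$. In particular $|\Psi_{ab}|\le C$.

(i) Put $\delta=|\bar Y_a|+|\bar Y_b|+|\Delta_{ab}|$. The sample means are
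$\theta_a+\bar Y_a$ and $\theta_b+\bar Y_b$, and the sample covariance is
$\ell+\Delta_{ab}-\bar Y_a\bar Y_b$. Suppose that $\delta$ is less than a
small constant $\delta_0$. The sample covariance is within $C\delta$ of
$\ell(\rho_{ab};\theta_a+\bar Y_a,\theta_b+\bar Y_b)$. Since
$\partial_u\ell\ge c$, the estimating equation has a unique solution, and
$|\widehat\rho_{ab}-\rho_{ab}|\le C\delta$. Taylor's formula then gives
\[
\Delta_{ab}=(\widehat\rho_{ab}-\rho_{ab})\,\partial_u\ell
+\bar Y_a\,\partial_\theta\ell+\bar Y_b\,\partial_{\tilde\theta}\ell
+O(\delta^2),
\]
which is the claim. If $\delta\ge\delta_0$, the claim holds because its left
side is bounded.

(ii) Let $\beta_a=\sum_n\varphi(Q_{a,n})\ge c$ and
$\gamma_a=\sum_nQ_{a,n}\varphi(Q_{a,n})$, evaluated at $\theta_a$, and let
$\dot\beta_a$ be the derivative of $\beta_a$ in $\theta$. From
$\varphi_u(y,z)=\varphi(y)\varphi(z)(1+uyz+O(u^2))$ and \eqref{eq:link}, we
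get, uniformly for $|u|\le c_Z$,
\[
\partial_u\ell=\beta_a\beta_b+u\gamma_a\gamma_b+O(u^2),\qquad
\ell=u\beta_a\beta_b+O(u^2),\qquad
\partial_\theta\ell=u\dot\beta_a\beta_b+O(u^2),
\]
and symmetrically for $\partial_{\tilde\theta}\ell$. With
$\widetilde Y_a=Y_a/\beta_a$, this yields, for $a,b\in S$,
\begin{equation}\label{eq:expand}
\Psi_{ab}-\widetilde Y_a\widetilde Y_b=-\rho_{ab}\Big(
\frac{\gamma_a\widetilde Y_a}{\beta_a}\frac{\gamma_b\widetilde Y_b}{\beta_b}
+1+\dot\beta_a\widetilde Y_a+\dot\beta_b\widetilde Y_b\Big)+O(\rho_{ab}^2).
\end{equation}
For $a=b$ this is trivially true, because $\rho_{aa}=1$ and all terms are
bounded.

The matrix $\Sigma=(\rho_{ab})_{a,b\in S}$ has norm at most $\Lambda$. Also
$\sum_{b\in S}\rho_{ab}^2=(\Sigma^2)_{aa}\le\Lambda\Sigma_{aa}=\Lambda$. The
first term on the right of \eqref{eq:expand} is a sum of four matrices
$D\Sigma\widetilde D$ with bounded diagonal $D,\widetilde D$. The second has
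absolute row sums at most $C\Lambda$. Hence the matrix in \eqref{eq:expand}
has spectral norm at most $C\Lambda$. Its entries are $O(|\rho_{ab}|)$, so
its rows have Euclidean norm at most $C\sqrt\Lambda$. The first two bounds
follow with $\zeta=C(|v'\widetilde Y|+\sqrt\Lambda)$. Finally, (F1) and
Hoeffding's lemma give, for all real $\lambda$,
\[
\E e^{\lambda v'\widetilde Y}\le\prod_{a\in S}
\big(\E e^{\Lambda\lambda v_a\widetilde Y_a}\big)^{1/\Lambda}
\le e^{C\Lambda\lambda^2},
\]
which proves the moment bound.

(iii) Let $i(a)\ne i(b)$, and shift the mean of the two latent coordinates by
$z\in\RR^2$. The two indicators still follow the Bernoulli model with latent
correlation $\rho_{ab}$, now with means $\theta_a+\delta_a$ and
$\theta_b+\delta_b$, where $\delta_a,\delta_b=O(\|z\|)$. Under the shifted
law,
\[
\E_zY_a=\delta_a,\quad\E_zY_b=\delta_b,\quad
\E_z[Y_aY_b]=\ell(\rho_{ab};\theta_a+\delta_a,\theta_b+\delta_b)
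+\delta_a\delta_b.
\]
Thus $\E_z\Psi_{ab}=O(\|z\|^2)$. Differentiating the nonsingular Gaussian
density at $z=0$ shows that $\Psi_{ab}$ is uncorrelated with both
coordinates. The conditional mean of $\bZ_t$ given these coordinates is
linear in them, so the claim follows.
\end{proof}

\subsection{The linear term}

\begin{lemma}\label{le:sup}
For $x\ge1$, with probability at least $1-e^{-x}$,
\[
\sup_{v\in\mathcal V}|v'\bar\Psi v|\le C\left(
\sqrt{\frac{\Lambda\tau_*(w+\Lambda x)}N}+\frac{\tau_1(w+\Lambda x)}N\right).
\]
\end{lemma}

\begin{proof}
Let $m=\lceil s/\Lambda\rceil$. Since $1\le\Lambda\le2s$, we have $m\le s$
and $s/\Lambda\le m\le3s/\Lambda$. Let
$\mathcal A=\{0\}\cup\{\pm e_a:a\in\mathcal I\}$, where $e_a$ are the basis
vectors. For $\omega=(\omega_1,\dots,\omega_{2m})\in\mathcal A^{2m}$, set
\[
y=\frac{\sqrt{2s}}m\sum_{l\le m}\omega_l,\qquad
\tilde y=\frac{\sqrt{2s}}m\sum_{l>m}\omega_l,\qquad
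f_\omega=y'\Psi\tilde y,\qquad\sigma_\omega=\|f_\omega\|_{\psi_1}.
\]
Each $f_\omega$ is a bounded centered function of at most $2s$ coordinates of
$\bZ_t$. Put $T_\omega=\bar f_\omega/\sigma_\omega$, with $0/0=0$. By
Proposition \ref{pr:bern} and Lemma \ref{le:lin}(iii),
\begin{equation}\label{eq:T}
\max_\omega\|T_\omega\|_{L^{2p}}\le
C\big(\sqrt{p\tau_*/N}+p\tau_1/N\big),\qquad p\ge1.
\end{equation}

\textit{Step 1: sampling.} Fix $v\in\mathcal V$. Under $\nu_v$, let the
$\omega_l$ be independent, equal to $\operatorname{sign}(v_a)e_a$ with
probability $|v_a|/\sqrt{2s}$, and equal to zero otherwise. This is possible
because $\sum_a|v_a|\le\sqrt{2s}$. Both $y$ and $\tilde y$ have mean $v$, so
$v'\bar\Psi v=\E_{\nu_v}[\sigma_\omega T_\omega]$. We claim that
\begin{equation}\label{eq:sigma}
\E_{\nu_v}\sigma_\omega^2\le C\Lambda^2.
\end{equation}
To see this, write
\[
f_\omega=v'\Psi v+(y-v)'\Psi v+v'\Psi(\tilde y-v)+(y-v)'\Psi(\tilde y-v).
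\]
Fix $\Psi$ and let $p\ge2$. By (F4) and Lemma \ref{le:lin}(ii), the second
and third terms have $L^p(\nu_v)$ norm at most
$C\zeta\sqrt{ps/m}\le C\zeta\sqrt{p\Lambda}$. The fourth term equals
\[
\frac{2s}{m^2}\sum_{l\le m<l'}
(\omega_l-\E\omega_l)'\Psi(\omega_{l'}-\E\omega_{l'}).
\]
Its summands are bounded by $C$ and centered in each argument. Applying (F4)
in $l$ and then in $l'$ bounds its norm by $Cps/m\le Cp\Lambda$. Now
integrate over $\Psi$ and use $\|\zeta\|_{L^{2p}}\le C\sqrt{p\Lambda}$. The
$L^p$ norm of $f_\omega$, jointly in $(\omega,\bZ_t)$, is at most
$Cp\Lambda$.

Hence, for a constant $C_1$, the quantity
$M_\omega=\E\exp(|f_\omega|/(C_1\Lambda))\ge1$, with the expectation over
$\bZ_t$, satisfies $\E_{\nu_v}M_\omega\le2$. For $M\ge1$ we have
$M^{1/(2\sqrt M)}\le e^{1/e}<2$. Jensen's inequality therefore gives
$\sigma_\omega\le2C_1\Lambda\sqrt{M_\omega}$, and \eqref{eq:sigma} follows.

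\textit{Step 2: change of measure.} Under $\pi$, let the $\omega_l$ be
independent, with mass $1/2$ at zero and mass $1/(4|\mathcal I|)$ at each
other point of $\mathcal A$. Because $\|v\|\le1$,
\[
\E_\pi\Big(\frac{d\nu_v}{d\pi}\Big)^2\le
\Big(2+\frac{4|\mathcal I|}{2s}\Big)^{2m}
\le\Big(\frac{4Jq}s\Big)^{2m}\le e^{12w/\Lambda}.
\]
Take $p=2(w/\Lambda+x)$. By \eqref{eq:sigma}, Jensen's inequality and two
applications of the Cauchy--Schwarz inequality,
\[
|v'\bar\Psi v|\le C\Lambda\big(\E_{\nu_v}|T_\omega|^p\big)^{1/p}
\le C\Lambda\,e^{6w/(\Lambda p)}\big(\E_\pi|T_\omega|^{2p}\big)^{1/(2p)}.
\]
The right side does not depend on $v$, and the exponential is at most $e^3$.
By Fubini's theorem and Markov's inequality, the last factor is at most
$e\max_\omega\|T_\omega\|_{L^{2p}}$ with probability at least $1-e^{-2p}$.
Inserting \eqref{eq:T} completes the proof.
\end{proof}

\subsection{Proof of Theorems \ref{th:main} and \ref{th:plug}}

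For $i\ne j$, let $D_{ij}$ be the maximum of $|\bar Y_a|$, $|\bar Y_b|$ and
$|\Delta_{ab}|$ over features with $i(a)=i$ and $i(b)=j$. For Theorem
\ref{th:main}, include in this maximum the values of $|\widehat F_i-F_i|$ at
the two integers adjacent to the interval $\mathcal N_i$, and likewise for
$j$. Set $D_{ii}=0$.

We first deal with the random cuts. Suppose that
$|\widehat F_i-F_i|<\kappa/4$ on $\mathcal N_i$ and at its two neighbors.
Then $|\widehat F_i(n_i^*)-1/2|<1/2-3\kappa/4$. By monotonicity,
$|\widehat F_i(n)-1/2|>1/2-3\kappa/4$ for all $n\notin\mathcal N_i$, so
$\widehat n_i\in\mathcal N_i$. Consequently, $\widehat n_i\notin\mathcal N_i$
forces $D_{ij}\ge\kappa/4$ for every $j\ne i$. Put $a_i=(i,\widehat n_i)$ if
$\widehat n_i\in\mathcal N_i$, and $a_i=(i,n_i^*)$ otherwise. For Theorem
\ref{th:plug}, put $a_i=i$.

Let $\mathcal E$ be the error matrix of the estimator under consideration.
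Then
\[
|\mathcal E_{ij}-\bar\Psi_{a_ia_j}|\le CD_{ij}^2\qquad\text{for all }i,j.
\]
Indeed, both sides vanish if $i=j$. If one of the two cuts is outside its
interval, the left side is bounded and $D_{ij}\ge\kappa/4$. Otherwise Lemma
\ref{le:lin}(i) applies. It follows that
\begin{equation}\label{eq:split}
\|\mathcal E\|_s\le\sup_{v\in\mathcal V}|v'\bar\Psi v|+C\mathcal D,\qquad
\mathcal D=\max_{|S|\le2s}\Big(\sum_{i,j\in S}D_{ij}^4\Big)^{1/2}.
\end{equation}

Each $D_{ij}$ is the largest absolute value among at most $7J^2$ averages
$\bar f$, where $f$ is a centered function of two latent coordinates with
$|f|\le C$. By (F1) with exponent $\tau_1$ and Hoeffding's lemma,
$\E e^{\lambda\bar f}\le e^{C\lambda^2\tau_1/N}$ for all $\lambda$. Thus
$\|D_{ij}^2\|_{L^p}\le C(7J^2)^{1/p}p\tau_1/N$. For $p\ge2$, H\"older's
inequality gives
$\mathcal D\le(2s)^{1-2/p}(\sum_{i,j\le q}D_{ij}^{2p})^{1/p}$. With
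$p=2(\log(eJq/s)+x)$, we obtain
\[
\|\mathcal D\|_{L^p}\le Cs\Big(\frac{7J^2q^2}{4s^2}\Big)^{1/p}
\frac{p\tau_1}N\le C\,\frac{\tau_1(w+sx)}N.
\]
By Markov's inequality, $\mathcal D$ obeys a bound of the same form with
probability at least $1-e^{-x}$. Combining this with \eqref{eq:split}, Lemma
\ref{le:sup} and $\Lambda\le2s$ proves the tail bounds. Integrating them, and
using $\Lambda\le2s\le2w$, proves the bounds in expectation. \qed

\section{Proof of Proposition \ref{pr:bern}}\label{se:B}

By scaling, assume that $\E e^{8|f(W_1)|}\le2$. It suffices to prove
\begin{equation}\label{eq:mgf}
\log\E\exp\Big(\lambda\sum_tf(W_t)\Big)\le C\lambda^2N\tau_*,\qquad
0<\lambda\le\frac1{384\tau_1},
\end{equation}
since this also applies to $-f$ and then implies \eqref{eq:bern}. By (F1),
the left side is at most $(N/\tau_1)\log\E e^{\tau_1\lambda f(W_1)}$, which
proves the case $\tau_*=\tau_1$. From now on assume that $\E[f(W_1)W_1]=0$.

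We split $W$ according to the spectrum of $R$. The part with small
eigenvalues carries most of the variance, and integrating it out smooths $f$.
Smoothing by an independent Gaussian part is also the device of \citet{BK}
and \citet{ZV}. The rest is handled by (F2), on two scales.

\textit{Step 1: decomposition.} Let
$\eta=(\tau_1^2\tau_2)^{1/3}\in[\tau_2,\tau_1]$ and define, by functional
calculus,
\[
B=(R-\tau_2I)_+,\qquad R_1=(R-\eta I)_+,\qquad R_2=B-R_1.
\]
These matrices commute with $R$ and lie between $0$ and $R$. Moreover
$\|R_2\|\le\eta$ and $\|R-B\|\le\tau_2$. The inequality
$(y-z)_+\le y^2/(4z)$ for $z>0$ gives
\begin{equation}\label{eq:diag}
B_{tt}\preccurlyeq\tfrac14I,\qquad(R_1)_{tt}\preccurlyeq\epsilon I,\qquad
\epsilon=\tfrac14(\tau_2/\tau_1)^{2/3}.
\end{equation}
Realize $W=U+V$ with $U=R_1^{1/2}g_1+R_2^{1/2}g_2$, where $g_1,g_2$ are
standard Gaussian, $V\sim\mathcal N(0,R-B)$, and the three are independent.
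The covariance $\Sigma_t$ of $V_t$ satisfies
$\frac34I\preccurlyeq\Sigma_t\preccurlyeq I$. Hence
$R-B\preccurlyeq2\tau_2\diag(\Sigma_1,\dots,\Sigma_N)$. Applying (F1)
conditionally on $U$,
\begin{equation}\label{eq:H}
\E e^{\lambda\sum_tf(W_t)}\le\E e^{\sum_tH_t(U_t)},\qquad
H_t(u)=\frac1{2\tau_2}\log\E e^{2\tau_2\lambda f(u+V_t)}.
\end{equation}
Define $m_t(u)=\E f(u+V_t)$ and $a_t(u)=\E e^{2|f(u+V_t)|}\ge1$. Note that
$\E f(u+V_t)^2\le a_t(u)$. The function $m_t$ is smooth, with bounded
derivatives.

\textit{Step 2: a pointwise inequality.} Put $\chi(b)=\min\{\|b\|,\|b\|^2\}$.
We show that, for all $u,b\in\RR^k$,
\begin{equation}\label{eq:point}
H_t(u+b)\le\lambda m_t(u)+\lambda b'\nabla m_t(u)+\lambda\|b\|^2
+4\lambda a_t(u)\chi(b)+16\tau_2\lambda^2a_t(u).
\end{equation}
Drop the index $t$ and write $a=a(u)$. Let $\xi=b'\Sigma^{-1}V$, with
variance $\sigma^2\le\frac43\|b\|^2$. The likelihood ratio of $b+V$ with
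respect to $V$ is $\mathsf L=e^{\xi-\sigma^2/2}$. Thus
$b'\nabla m(u)=\E[f(u+V)\xi]$, and the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:CS}
\E e^{|f(u+b+V)|}\le\sqrt a\,e^{\sigma^2/2}.
\end{equation}

Suppose first that $\sigma\le1$. Then
$\E(\mathsf L-1-\xi)^2=e^{\sigma^2}-1-\sigma^2\le\sigma^4$, so
$m(u+b)\le m(u)+b'\nabla m(u)+a\sigma^2$. For $z=2\tau_2\lambda\le1/2$ we
have $e^{zy}\le1+zy+4z^2e^{|y|}$. Together with \eqref{eq:CS} and
$\log(1+y)\le y$, this gives
$H(u+b)\le\lambda m(u+b)+16\tau_2\lambda^2a$.

Suppose next that $\sigma>1$. Jensen's inequality and \eqref{eq:CS} give
$H(u+b)\le\lambda(\log a+\sigma^2)/2$. Since $|m(u)|\le a$ and
$|b'\nabla m(u)|\le a\sigma$, this is at most
$\lambda(m(u)+b'\nabla m(u)+3a\sigma+\sigma^2/2)$. Both cases imply
\eqref{eq:point}, because $3\min\{\sigma,\sigma^2\}\le4\chi(b)$.

\textit{Step 3: the gradient.} Let $G$ be the stacked vector of the
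$\nabla m_t(U_t)$. We show that
\begin{equation}\label{eq:grad}
\E[G'RG]\le8N\tau_2.
\end{equation}
The assumption on $f$ gives
$\E\nabla m_t(U_t)=\nabla_b\E f(W_t+b)|_{b=0}=\E[f(W_t)W_t]=0$. Let
$\mathcal H$ be the block diagonal matrix with blocks
$\mathcal H_t=\nabla^2m_t(U_t)$. Since $U$ has covariance $B$, the Gaussian
Poincar\'e inequality, applied to each entry of $R^{1/2}G$, yields
\[
\E[G'RG]\le\E\tr(R\mathcal HB\mathcal H)
\le\E\big[\|R\mathcal H\|_F\|B\mathcal H\|_F\big]
\le\E\tr(\mathcal H^2R^2)\le\tau_2\sum_t\E\|\mathcal H_t\|_F^2.
\]
The third inequality uses $B^2\preccurlyeq R^2$. The last uses that
$\mathcal H^2$ is block diagonal and $(R^2)_{tt}\preccurlyeq\tau_2I$. With
$g$ standard normal in $\RR^k$,
\[
\nabla^2m_t(u)=\Sigma_t^{-1/2}\,\E\big[f(u+\Sigma_t^{1/2}g)(gg'-I)\big]\,
\Sigma_t^{-1/2}.
\]
For symmetric $A$ we have $\Var(g'Ag)=2\|A\|_F^2$. By duality,
$\|\nabla^2m_t(u)\|_F^2\le2(4/3)^2a_t(u)\le4a_t(u)$. As $\E a_t(U_t)\le2$,
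\eqref{eq:grad} follows.

\textit{Step 4: the middle scale.} Shift $g_j$ by $x_j$, and put
$b^j=R_j^{1/2}x_j$, $b=b^1+b^2$ and $a_t=a_t(U_t)$. Superscripts on $b$ are
indices. We have
\begin{align*}
\lambda G'b&\le4\lambda^2G'RG+\tfrac18(\|x_1\|^2+\|x_2\|^2),\\
\lambda\|b\|^2&\le2\lambda\tau_1(\|x_1\|^2+\|x_2\|^2)
\le\tfrac18(\|x_1\|^2+\|x_2\|^2),\\
4\lambda a_t\chi(b_t)&\le16\lambda a_t\chi(b_t^1)
+16\lambda a_t\|b_t^2\|^{3/2}
\le16\lambda a_t\chi(b_t^1)+\frac{\|b_t^2\|^2}{4\eta}
+C\lambda^4\eta^3a_t^4,
\end{align*}
where the last step is Young's inequality. Note that
$\sum_t\|b_t^2\|^2\le\eta\|x_2\|^2$ and
$\lambda^4\eta^3\le\lambda^2\tau_2$. Summing \eqref{eq:point} over $t$
therefore gives
\[
\sum_tH_t(U_t+b_t)\le\Xi+\tfrac14\|x_1\|^2
+16\lambda\sum_ta_t\chi(b^1_t)+\tfrac12\|x_2\|^2,
\]
where
\[
\Xi=\lambda\sum_tm_t(U_t)+4\lambda^2G'RG+C\lambda^2\tau_2\sum_ta_t^4.
\]
We have $\E m_t(U_t)=0$ and $\E a_t^4\le2$, so \eqref{eq:grad} implies
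$\E\Xi\le C\lambda^2N\tau_2$. Define
\[
\Theta(g_1)=\log\E\big[e^{\sum_tH_t(U_t)}\,\big|\,g_1\big],\qquad
\tilde a_t=\E[a_t\,|\,g_1].
\]
Applying (F2) in $g_2$, with $g_1$ and $x_1$ fixed, we obtain
\begin{equation}\label{eq:Theta}
\Theta(g_1+x_1)\le\E[\Xi\,|\,g_1]+\tfrac14\|x_1\|^2
+16\lambda\sum_t\tilde a_t\chi(b_t^1).
\end{equation}

\textit{Step 5: the top scale.} Using $\tilde a_t\le3+(\tilde a_t-3)_+$,
\[
16\lambda\tilde a_t\chi(b_t^1)\le
\Big(48\lambda+\frac1{8\tau_1}\Big)\|b_t^1\|^2
+512\lambda^2\tau_1(\tilde a_t-3)_+^2.
\]
The first terms on the right sum to at most $\|x_1\|^2/4$. So
\eqref{eq:Theta} and (F2), now in $g_1$, give
\begin{equation}\label{eq:last}
\log\E e^{\Theta(g_1)}\le\E\Xi
+512\lambda^2\tau_1\sum_t\E(\tilde a_t-3)_+^2.
\end{equation}
Let $A=e^{2|f|}$ and $\mu=\E A(W_1)\le2$. Then
$\tilde a_t=\E[A(W_t)\,|\,g_1]$ and
$(\tilde a_t-3)_+\le(\tilde a_t-\mu)^2$. By \eqref{eq:diag}, we can add
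independent Gaussian noise to $(R_1^{1/2}g_1)_t$ to obtain
$\sqrt\epsilon\,g$ with $g$ standard normal. Then
$\tilde a_t=\E[P_{\sqrt\epsilon}A(g)\,|\,g_1]$. Jensen's inequality and (F3)
yield
\[
\E(\tilde a_t-3)_+^2\le\E(\tilde a_t-\mu)^4
\le9\epsilon^2\big(\E A(W_1)^2\big)^2\le C\tau_2/\tau_1.
\]
The right side of \eqref{eq:last} is thus at most $C\lambda^2N\tau_2$. By
\eqref{eq:H}, this proves \eqref{eq:mgf}. \qed

\section{Proofs of the results in Section \ref{se:opt}}\label{se:C}

\begin{proof}[Proof of Theorem \ref{th:minimax}]
If $\tau w_0\le\Lambda_0N$, the upper bound follows from \eqref{eq:intro}.
Otherwise use the identity matrix, whose error is at most $\Lambda_0$.

\textit{The family.} Let $k=\lfloor\Lambda_0/2\rfloor\in[\Lambda_0/4,s]$ and
$n=\lfloor d/(2s)\rfloor\ge1$. Among the last $d-k$ coordinates, fix $s$
disjoint groups of size $n$. Set
\[
\varepsilon^2=\frac1{32}\min\Big\{\frac{\Lambda_0}s,
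\frac{\log(2n)}{1+N/\tau}\Big\}\le\frac1{16}.
\]
A hypothesis is a vector $\lambda\in\RR^d$ whose first $k$ entries equal one,
which has one entry $\pm\varepsilon$ in each group, and which vanishes
elsewhere. Define
\[
Z_{i,t}=2^{-1/2}\Big(\zeta_{i,t}+\lambda_i\xi_t
+\sqrt{1-\lambda_i^2}\,\eta_{i,t}\Big),
\]
where $\zeta_i,\xi,\eta_i$ are independent stationary Gaussian series with
unit variance. The $\zeta_i$ are AR(1) with coefficient
$\varrho=(\tau-1)/(\tau+1)$. The series $\xi$ and $\eta_i$ have spectral
measure uniform on $[-\pi/\tau,\pi/\tau]$. Let $A_1,A_2$ be the $N\times N$
covariance matrices of the two types. Both are nonsingular, and their
spectral densities show that $\|A_1\|,\|A_2\|\le\tau$.

With $M=\lambda\lambda'+\diag(1-\lambda_i^2)$, we have $\GZ=(I+M)/2$. Its
off-diagonal entries are at most $1/2$ in absolute value, and
$\|\GZ\|\le1+(k+s\varepsilon^2)/2\le\Lambda_0$. The sample has covariance
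$(A_1\otimes I+A_2\otimes M)/2\preccurlyeq\tau I\otimes\GZ$, so
$\tau_1\le\tau$. All these models therefore belong to the class.

\textit{Testing within a group.} The AR(1) innovations whiten $A_1$. We also
have $1-\E[\xi_1\xi_2]\le\pi^2/(6\tau^2)$, $1-\varrho\le2/\tau$ and
$1-\varrho^2\ge1/\tau$. Hence
\[
\tr(A_1^{-1}A_2)=1+(N-1)\frac{\E(\xi_2-\varrho\xi_1)^2}{1-\varrho^2}
\le1+\frac{8N}\tau.
\]
Put the uniform prior on the hypotheses. Fix one group, and reveal
$\xi_1,\dots,\xi_N$ and the entries of $\lambda$ outside this group. Let
$P_0$ be the law under which $\lambda$ vanishes in the group. For each of the
$2n$ alternatives, say $\lambda_j=\pm\varepsilon$, the likelihood ratio
$\mathsf L$ with respect to $P_0$ is that of the joint law of
$(\xi_t,Z_{j,t})_{t\le N}$ with respect to the product of the laws of the two
series. Their squared canonical correlations $u_l$ are the eigenvalues of
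$\varepsilon^2(A_1+A_2)^{-1}A_2$, and $u_l\le\varepsilon^2$. Therefore
\[
\E_0\mathsf L^2=\prod_l(1-u_l)^{-1}
\le\exp\big(2\varepsilon^2\tr(A_1^{-1}A_2)\big)\le(2n)^{1/2}.
\]
Any test, randomized or not, identifies the alternative with average
probability at most
\[
\frac1{2n}\E_0\max\mathsf L\le\frac1{2n}\Big(\sum\E_0\mathsf L^2\Big)^{1/2}
\le(2n)^{-1/4}\le2^{-1/4},
\]
where the maximum and sum run over the alternatives. The expected number of
misidentified groups is thus at least $cs$.

\textit{The loss.} Suppose that two hypotheses differ in $h\le s$ groups. The
difference of their covariance matrices contains a $k\times h$ submatrix with
identical rows and entries of absolute value at least $\varepsilon/2$. Since
$k+h\le2s$, its norm $\|\cdot\|_s$ is at least
$\varepsilon\sqrt{kh}/2\ge\varepsilon h\sqrt{k/s}/2$. Decoding any estimator
by the nearest hypothesis shows that its Bayes risk is at least
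$c\varepsilon\sqrt{ks}$. Finally, $\log(2n)\ge c\log(ed/s)$ and
$w_0\ge\Lambda_0/2$ imply
\[
\varepsilon^2ks\ge c\min\Big\{\Lambda_0^2,\frac{\Lambda_0w_0}{1+N/\tau}\Big\}
\ge c\min\Big\{\Lambda_0^2,\frac{\Lambda_0\tau w_0}N\Big\}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:long}]
(a) For $\alpha\ge1/2$, use the preceding family with $\Lambda_0=2$ and
$\tau=1$, which is independent over time. For $\alpha<1/2$, take
$\Lambda_0=2$ and $\tau=\max\{1,N/w_0\}$. That family has minimax risk at
least $c$. Also $\|M\|\le3$, so for $h\ne0$,
\[
\|\Gamma_Z(h)\|\le\frac12\Big(\varrho^{|h|}
+3\Big|\frac{\sin(\pi h/\tau)}{\pi h/\tau}\Big|\Big)
\le2\min\{1,\tau/|h|\}\le2(\tau/|h|)^\alpha.
\]
Let $\gamma=\tau^{-\alpha}/4$, and replace $Z_t$ by
$\sqrt{1-\gamma}\,e_t+\sqrt\gamma\,Z_t$, where $\{e_t\}$ is independent
standard Gaussian white noise. The new covariance is
$(1-\gamma)I+\gamma\GZ\succcurlyeq\frac34I$, so the new series has
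$r(h)\le\frac83\gamma(\tau/|h|)^\alpha\le|h|^{-\alpha}$ and lies in
$\mathcal L(\alpha)$. An estimator for the new family gives a randomized
estimator for the old one, with error multiplied by $1/\gamma$. The new
minimax risk is therefore at least $c\gamma$.

(b) Let $\gamma=N^{-\alpha}/4$ and
\[
Z_t=\sqrt{1-\gamma}\,\eta_t+\sqrt{\gamma/N}\sum_{j=0}^{N-1}e_{t-j}.
\]
Here the $e_t$ are standard Gaussian, $\eta_t\sim\mathcal N(0,A)$, and all
are independent. The correlation matrix $A$ is block diagonal with
$n=\lfloor d/2\rfloor$ blocks of size two, and one block of size one if $d$
is odd. Each block of size two has off-diagonal entry $0$ or $1/2$. Then
$\frac12I\preccurlyeq\GZ\preccurlyeq\frac32I$ and
$\Gamma_Z(h)=\gamma(1-|h|/N)_+I$ for $h\neq0$. Thus
$r(h)\le2\gamma\bm1\{|h|<N\}$ for $h\ne0$, and the model lies in
$\mathcal L(\alpha)$. By \eqref{eq:taubounds}, $\tau_2\le1+8N\gamma^2$, which
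is at most $2$ if $\alpha\ge1/2$.

Put $g_i=(2N-1)^{-1/2}\sum_{j=2-N}^Ne_{i,j}$. Regressing on $g$, we have
$Z_{i,t}=\beta g_i+Z_{i,t}^\perp$ for $1\le t\le N$. Here
$\beta=\sqrt{\gamma N/(2N-1)}\ge\sqrt{\gamma/2}$, and $Z^\perp$ is
independent of $g$ with variances at most one. Let $y=\sqrt{2\log(4N)}$. With
probability at least $1/2$, all $2N$ values of $Z^\perp$ in a given block
exceed $-y$. Under both choices for that block, its observations are
therefore all equal to one with probability at least
\[
p_0=\tfrac12\big(1-\Phi(y/\beta)\big)^2\ge\exp\big(-C_1N^\alpha\log(2N)\big),
\]
where $C_1$ is absolute. Under the uniform prior, the Bayes probability of
identifying the block is at most $1-p_0/2$. The blocks are independent, so
all of them are identified with probability at most $(1-p_0/2)^n$. This is at
most $e^{-1}$ under the stated condition on $d$, if $C$ is large enough.
Distinct hypotheses are at distance at least $(1-\gamma)/2\ge3/8$. The
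minimax risk is thus at least $\frac3{16}(1-e^{-1})>\frac1{10}$.

Suppose finally that $Z_1,\dots,Z_N$ are observed. The off-diagonal entries
of
\[
\frac1{2(N-1)}\sum_{t<N}(Z_{t+1}-Z_t)(Z_{t+1}-Z_t)'
\]
are unbiased for those of $\GZ$. The differenced series is Gaussian, with
spectral density bounded by an absolute constant. By the Hanson--Wright
inequality, as in Proposition 2.4 of \citet{BM}, and a union bound, the
expected maximal error of these entries is at most $C\sqrt{\log d/N}$ when
$\log d\le N$. Set the diagonal equal to one. For $s=1$, the norm of the
error is then its largest entry in absolute value. When $\log d>N$, use the
identity matrix.
\end{proof}

\small
\begin{thebibliography}{99}

\bibitem[Arcones(1994)]{Arcones}
M.~A. Arcones. Limit theorems for nonlinear functionals of a stationary
Gaussian sequence of vectors. \emph{Ann. Probab.}, 22:2242--2274, 1994.

\bibitem[Barber and Kolar(2018)]{BK}
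R.~F. Barber and M.~Kolar. ROCKET: Robust confidence intervals via Kendall's
tau for transelliptical graphical models. \emph{Ann. Statist.},
46:3422--3450, 2018.

\bibitem[Basu and Michailidis(2015)]{BM}
S.~Basu and G.~Michailidis. Regularized estimation in sparse
high-dimensional time series models. \emph{Ann. Statist.}, 43:1535--1567,
2015.

\bibitem[Bobkov and G\"otze(1999)]{BG}
S.~G. Bobkov and F.~G\"otze. Exponential integrability and transportation
cost related to logarithmic Sobolev inequalities. \emph{J. Funct. Anal.},
163:1--28, 1999.

\bibitem[Breuer and Major(1983)]{BrM}
P.~Breuer and P.~Major. Central limit theorems for non-linear functionals of
Gaussian fields. \emph{J. Multivariate Anal.}, 13:425--441, 1983.

\bibitem[Catoni and Giulini(2017)]{CG}
O.~Catoni and I.~Giulini. Dimension-free PAC-Bayesian bounds for matrices,
vectors, and linear least squares regression. arXiv:1712.02747, 2017.

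\bibitem[Chen et~al.(2015)]{CDP}
W.-K. Chen, N.~Dafnis and G.~Paouris. Improved H\"older and reverse H\"older
inequalities for Gaussian random vectors. \emph{Adv. Math.}, 280:643--689,
2015.

\bibitem[D\"uker et~al.(2024)]{DLP}
M.-C. D\"uker, R.~Lund and V.~Pipiras. High-dimensional latent Gaussian count
time series: Concentration results for autocovariances and applications.
\emph{Electron. J. Stat.}, 18:5484--5562, 2024. arXiv:2301.00491.

\bibitem[Fan et~al.(2017)]{Fan}
J.~Fan, H.~Liu, Y.~Ning and H.~Zou. High dimensional semiparametric latent
graphical model for mixed data. \emph{J. R. Stat. Soc. B}, 79:405--421, 2017.

\bibitem[Jia et~al.(2023)]{Jia}
Y.~Jia, S.~Kechagias, J.~Livsey, R.~Lund and V.~Pipiras. Latent Gaussian
count time series. \emph{J. Amer. Statist. Assoc.}, 118:596--606, 2023.

\bibitem[Kim et~al.(2025)]{Kim}
Y.~Kim, M.-C. D\"uker, Z.~F. Fisher and V.~Pipiras. Latent Gaussian dynamic
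factor modeling and forecasting for multivariate count time series.
\emph{J. Time Series Anal.}, 2025. doi:10.1111/jtsa.70016.

\bibitem[Koltchinskii and Lounici(2017)]{KL}
V.~Koltchinskii and K.~Lounici. Concentration inequalities and moment bounds
for sample covariance operators. \emph{Bernoulli}, 23:110--133, 2017.

\bibitem[L\'evy-Leduc et~al.(2011)]{LL}
C.~L\'evy-Leduc, H.~Boistard, E.~Moulines, M.~S. Taqqu and V.~A. Reisen.
Robust estimation of the scale and of the autocovariance function of Gaussian
short- and long-range dependent processes. \emph{J. Time Series Anal.},
32:135--156, 2011.

\bibitem[Mathur et~al.(2026)]{Mathur}
S.~Mathur, N.~Keret and A.~Shojaie. Sparse directed network recovery from
multivariate count time series. arXiv:2610.39236, 2026.

\bibitem[Mitra and Zhang(2014)]{MZ}
R.~Mitra and C.-H. Zhang. Multivariate analysis of nonparametric estimates of
large correlation matrices. arXiv:1403.6195, 2014.

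\bibitem[Nelson(1973)]{Nelson}
E.~Nelson. The free Markoff field. \emph{J. Funct. Anal.}, 12:211--227, 1973.

\bibitem[Pisier(1981)]{Pisier}
G.~Pisier. Remarques sur un r\'esultat non publi\'e de B.~Maurey.
\emph{S\'eminaire d'Analyse Fonctionnelle 1980--1981}, \'Ecole Polytechnique,
1981.

\bibitem[Shu and Nan(2019)]{SN}
H.~Shu and B.~Nan. Estimation of large covariance and precision matrices from
temporally dependent observations. \emph{Ann. Statist.}, 47:1321--1350, 2019.

\bibitem[Talagrand(1996)]{Tal}
M.~Talagrand. Transportation cost for Gaussian and other product measures.
\emph{Geom. Funct. Anal.}, 6:587--600, 1996.

\bibitem[Zhai et~al.(2026)]{Zhai}
P.~S. Zhai, M.~Kolar and W.~B. Wu. Simultaneous inference for covariance and
precision matrices of long-range dependent time series. arXiv:2604.16219,
2026.

\bibitem[Zhivotovskiy(2024)]{Zhiv}
N.~Zhivotovskiy. Dimension-free bounds for sums of independent matrices and
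simple tensors via the variational principle. \emph{Electron. J. Probab.},
29, 2024.

\bibitem[Zou and Vershynin(2026)]{ZV}
G.~Zou and R.~Vershynin. On the subgaussianity of quantized linear maps: An
AI-assisted note. arXiv:2605.27563, 2026.

\end{thebibliography}

\end{document}
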